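\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the integral formulas for the tronqu\'ee solutions of the Painlev\'e II equation and their Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Xu and Zhang evaluated the constant terms in the regularized integrals of the tronqu\'ee solutions of
$$q''=2q^3+sq-(2\alpha+\tfrac12),\qquad \alpha>-\tfrac12,$$
and of their Hamiltonians, for every value $\omega\ge0$ of the free Stokes multiplier. We derive these constants from the previously known asymptotics of the solutions, using only the differential equation. For $\omega=0$, they follow from the Toda recurrence and a convexity estimate for large $\alpha$. The Tracy--Widom constant is obtained along the way. For $\omega>0$, one closed differential form reduces both constants to the case of a tritronqu\'ee solution, where Cauchy's theorem applies. Two misprints in the original formulas are corrected.
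\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

This paper deals with the Painlev\'e II equation
\begin{equation}\label{PII}
q''(s)=2q(s)^3+sq(s)-\nu,\qquad \nu=2\alpha+\tfrac12 .
\end{equation}
Its solutions are meromorphic and are labelled by the Stokes multipliers $(s_1,s_2,s_3)$ of an associated linear system \cite{FIKN}. The behavior of a solution and of its Hamiltonian at both ends of the real line is known in terms of these multipliers. When the expansions are integrated, a constant of integration appears which they do not display. Our subject is the evaluation of that constant.

\subsection{Integrals of Painlev\'e II transcendents}

The best known example is the constant $\frac1{24}\ln2+\zeta'(-1)$ in the left tail of the Tracy--Widom distribution. It was conjectured in \cite{TW} and proved in \cite{DIK,BBD}. Total integrals of several families of solutions were found by Riemann--Hilbert (RH) methods in \cite{BBDI,Kokocki,Miller}. The constant for the thinned Tracy--Widom distribution was obtained in \cite{BB,BIP}.

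Dai, Xu and Zhang \cite{DXZ} treated the tronqu\'ee family described below. They express the integral of $q$ through the solution of an RH problem at its Fuchsian point, and follow that value through three steepest descent analyses, with Airy, Bessel and confluent hypergeometric parametrices. The integral of the Hamiltonian is then found by varying the action, with the Tracy--Widom constant as an initial value.

Recently, Iorgov, Lisovyy, Tamarin and Zhuravlov \cite{ILTZ} solved the connection problem for the tau function of \eqref{PII} with generic Stokes data. They show that an extended differential determines the connection coefficients up to a function of $\nu$. For rays of different types, they determine this function with the help of the results of \cite{DXZ}.

\subsection{The tronqu\'ee solutions and their regularized integrals}

For $\alpha>-\frac12$ and $\omega\in\CC$, let $q(s)=q(s;\alpha,\omega)$ be the solution of \eqref{PII} with
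\begin{equation}\label{stokes}
s_1=-e^{-2\pi i\alpha},\qquad s_2=\omega,\qquad s_3=-e^{2\pi i\alpha},
\end{equation}
and $q\sim\sqrt{-s/2}$ as $s\to-\infty$. The last condition is needed only when $2\alpha\in\mathbb Z$ and $\omega=e^{2\pi i\alpha}$, where a family of Airy solutions shares the same multipliers. The value $\omega=0$ gives the generalized Hastings--McLeod solution. Put
\begin{equation}\label{wuH}
w(s)=-2^{1/3}q(-2^{1/3}s),\qquad u=\tfrac12(w'+w^2-s),\qquad H=-u^2+(w^2-s)u+2\alpha w .
\end{equation}
Then \eqref{PII} becomes $w''=2w(w^2-s)+4\alpha+1$, and
\begin{equation}\label{sys}
w'=s+2u-w^2,\qquad u'=2uw+2\alpha,\qquad H'=-u .
\end{equation}
For $\omega\ge0$, the integrals studied in \cite{DXZ} are
\begin{align}
I_1(s;\alpha,\omega)&=\int_{-\infty}^c\Big(q(\tau)-\sqrt{-\tfrac\tau2}+\frac{\alpha+\frac14}{\tau}\Big)d\tau+\mathrm{P.V.}\!\int_c^sq(\tau)\,d\tau+\tfrac{\sqrt2}{3}c|c|^{1/2}-(\alpha+\tfrac14)\ln|c|,\label{I1}\\
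I_2(s;\alpha,\omega)&=\int_c^{+\infty}\Big(H(\tau)+2\alpha\sqrt\tau+\frac{\alpha^2}{\tau}\Big)d\tau+\int_s^cH(\tau)\,d\tau+\tfrac43\alpha c^{3/2}+\alpha^2\ln c .\label{I2}
\end{align}
In \eqref{I1}, $c<0$ lies to the left of all real poles of $q$, and $s$ is not a pole. In \eqref{I2}, $c>0$.

\subsection{Statement of results}

We prove the two main theorems of \cite{DXZ}. Below, $G$ is the Barnes function, and a positive $\omega$ is written as $\omega=e^{-2\pi i\beta}$ with $\beta\in i\RR$.

\begin{thm}\label{thm1}
Let $\alpha>-\frac12$ and $\omega\ge0$. The integral $I_1$ converges and does not depend on $c$. As $s\to+\infty$,
\begin{equation}\label{I1zero}
I_1(s;\alpha,0)=(2\alpha+\tfrac12)\ln s+\tfrac12\ln(2\pi)-\ln\Gamma(1+2\alpha)-(\alpha+\tfrac14)\ln2+O(s^{-3/2}),
\end{equation}
and
\begin{align}
I_1(s;\alpha,e^{-2\pi i\beta})={}&\Big(\frac\alpha2-\frac14\Big)\ln s+\Big(\frac52\alpha+1\Big)\ln2+\frac{\pi i\beta}{2}+\ln\frac{|\Gamma(1+\alpha-\beta)|}{\Gamma(1+2\alpha)}\nonumber\\
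&+\ln\Big|\cos\Big(\frac{\vartheta(s)}2+\arg\Gamma(1+\alpha-\beta)-\frac\pi4\Big)+O(s^{-3/2})\Big|,\label{I1pos}
\end{align}
where $\vartheta(s)=\frac{2\sqrt2}{3}s^{3/2}-3i\beta\ln s-\alpha\pi-5i\beta\ln2$.
\end{thm}

\begin{thm}\label{thm2}
Let $\alpha>-\frac12$ and $\omega\ge0$. The integral $I_2$ converges and does not depend on $c$. As $s\to-\infty$,
\begin{equation}\label{I2zero}
I_2(s;\alpha,0)=-\frac{s^3}{12}-\Big(2\alpha^2-\frac18\Big)\ln|s|-\frac{\ln2}{24}-\zeta'(-1)+\ln\frac{G(1+2\alpha)}{(2\pi)^\alpha}+O(|s|^{-3/2}),
\end{equation}
and
\begin{align}
I_2(s;\alpha,e^{-2\pi i\beta})={}&\frac43i\beta|s|^{3/2}+\frac{3\beta^2-\alpha^2}{2}\ln|s|+3(\beta^2-\alpha^2)\ln2-\pi i\alpha\beta\nonumber\\
&-\ln\frac{G(1+\alpha+\beta)G(1+\alpha-\beta)}{G(1+2\alpha)}+O(|s|^{-3/2}).\label{I2pos}
\end{align}
\end{thm}

\begin{rem}
These statements differ from the arXiv version of \cite{DXZ} in four places.
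\begin{itemize}
\item There, \eqref{I2zero} has an extra term $+\alpha$. It must be deleted: by the exact identity \eqref{toda} below, it would contradict \eqref{I1zero}.
\item There, \eqref{I1pos} has $\frac53\alpha$ in place of $\frac52\alpha$. The last step of the proof in \cite{DXZ} also gives $\frac52\alpha$.
\item We keep the error in \eqref{I1pos} inside the logarithm, so that the formula holds near the poles of $q$. Where the cosine is bounded away from zero, the error may be moved outside, as in \cite{DXZ}.
\item The error in \eqref{I2pos} is smaller by a factor $\ln|s|$.
\end{itemize}
\end{rem}

\subsection{Method of proof and organization of the paper}

Our input is the earlier description of the functions $w$, $u$ and $H$, collected in Section~\ref{sec2}. Its published proofs use RH methods, and \cite{DXZ} starts from the same sources. It contains no integration constant. Beyond it, we use no RH problem, Lax pair or parametrix, and we do not assume the Tracy--Widom constant. Integer values of $2\alpha$ need no separate treatment.

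Section~\ref{sec3} treats $\omega=0$. The Toda equation \cite{Okamoto,FW} gives the second difference of the constant in $2\alpha$, so it suffices to find the constant as $\alpha\to\infty$. In that limit $u$ is close to the minimum point of a convex potential. The error is bounded with Picone's identity, used as in \cite{BO}. Toda constraints on connection constants also appear in \cite{ILTZ}. Large parameter asymptotics of the same solutions were studied by RH methods in \cite{SB}.

Section~\ref{sec4} treats $\omega>0$. The variation of the action used there comes from \cite{ILP,IP,BIP,DXZ}. The observation that it leaves only a function of $\alpha$ undetermined is made, for generic data, in \cite{ILTZ}. We determine this function by moving to $\omega=e^{2\pi i\alpha}$, where Cauchy's theorem evaluates the integral. This step and the convexity estimate are the new ingredients. Lemmas~\ref{plus} and~\ref{minus} use standard contraction and averaging arguments, and they justify the differentiation of asymptotic formulas with respect to the parameters.

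The theorems are deduced in Section~\ref{sec5}.

\section{Known asymptotics and differential identities}\label{sec2}

For $\alpha\neq0$, eliminating $w$ from \eqref{sys} gives the Painlev\'e XXXIV equation
\begin{equation}\label{P34}
u''=4u^2+2su+\frac{u'^2-4\alpha^2}{2u}.
\end{equation}
We use two general facts \cite{FIKN,Okamoto}. The Stokes multipliers are holomorphic functions of $\nu$ and of the Cauchy data of $q$. The poles of $H$ are simple, with residue $1$.

We also use the following results. All estimates in them are for fixed $\alpha$ and $\omega$.

\begin{pro}\label{known}
Let $\alpha>-\frac12$.
\begin{description}
\item[(a)] {\rm(\cite{Kap92}, \cite[Chapter 11]{FIKN}, \cite[Appendix]{IKO2}, \cite{WXZ}.)} The solutions with $w=-\sqrt s+O(1/s)$ as $s\to+\infty$ are exactly the functions $w(s;\alpha,\omega)$, one for each $\omega\in\CC$. As $s\to+\infty$,
\begin{equation}\label{asplus}
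w=-\sqrt s-\frac{\alpha+\frac14}{s}+O(s^{-5/2}),\quad u=\frac{\alpha}{\sqrt s}+O(s^{-2}),\quad H=-2\alpha\sqrt s-\frac{\alpha^2}{s}+O(s^{-5/2}).
\end{equation}
Moreover $\overline{w(\bar s;\alpha,\omega)}=w(s;\alpha,\bar\omega)$. For $\alpha=0$, $\omega=1$, we have $w=\Ai'/\Ai$ and $u=0$.

\item[(b)] {\rm(\cite[Section 1.3]{CKV}.)} The function $w(s;\alpha,0)$ has no real poles. It is the only solution with $w\sim-\sqrt s$ as $s\to+\infty$ and $sw\to2\alpha+\frac12$ as $s\to-\infty$.

\item[(c)] {\rm(\cite[Theorems 1 and 2]{WXZ}.)} If $\omega\notin(-\infty,0)$, then $u$ and $H$ have no real poles. Let $x=-s\to+\infty$. For $\omega=0$,
\begin{equation}\label{aszero}
u=-\frac s2+O(s^{-2}),\qquad H=\frac{s^2}{4}+\frac{2\alpha^2-\frac18}{s}+O(|s|^{-5/2}).
\end{equation}
For $\omega=e^{-2\pi i\beta}$ with $|\re\beta|<\frac1{100}$, we have $H=2i\beta\sqrt x+o(1)$ and
\begin{equation}\label{aspos}
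\sqrt x\,u=i\beta+\frac{\Gamma(1+\alpha-\beta)}{2\Gamma(\alpha+\beta)}e^{i\theta}+\frac{\Gamma(1+\alpha+\beta)}{2\Gamma(\alpha-\beta)}e^{-i\theta}+O(x^{-1}),
\end{equation}
where $\theta=\theta(x)=\frac43x^{3/2}-\alpha\pi-6i\beta\ln2-3i\beta\ln x$.

\item[(d)] {\rm(\cite[Theorem 2]{WXZ}, \cite[Section 4]{IKO1}; see also \cite{Kap04}.)} For $0<|\alpha|<\frac12$, the function $u(s;\alpha,e^{2\pi i\alpha})$ is the tritronqu\'ee solution: it is the only solution of \eqref{P34} with $\sqrt s\,u\to\alpha$ in every closed subsector of $-\frac\pi3<\arg s<\pi$. For $\alpha>0$ and any $\omega\notin(-\infty,0)$, we have $\sqrt s\,u\to\alpha$ uniformly in the closed sector $0\le\arg s\le\frac\pi3$.
\end{description}
\end{pro}

Define $\phi$ and $\chi$ by
\begin{equation}\label{phi}
\phi'=w\phi,\qquad \phi\sim s^{-\alpha-1/4}e^{-\frac23s^{3/2}}\quad(s\to+\infty),\qquad \chi=u/\phi .
\end{equation}
By \eqref{sys}, $\chi'=(uw+2\alpha)/\phi$, and
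\begin{equation}\label{coupled}
\phi''=(s+2\phi\chi)\phi,\quad \chi''=(s+2\phi\chi)\chi,\quad \phi\chi'-\phi'\chi=2\alpha,\quad H=\phi'\chi'-su-u^2 .
\end{equation}
Thus $\phi$ and $\chi$ solve a linear equation with potential $s+2u$. For $\omega\notin(-\infty,0)$ they are therefore analytic on $\RR$, and the zeros of $\phi$ are simple.

Let $\omega\ge0$, so that $\phi$ is real. By \eqref{asplus}, the integrals \eqref{I1} and \eqref{I2} converge, and their derivatives in $c$ vanish. They are the primitives
\begin{gather}
I_1(s)=\ln\big|\phi(-2^{-1/3}s)\big|-\tfrac13(\alpha+\tfrac14)\ln2,\label{I1phi}\\
I_2'=-H,\qquad I_2(s)=\tfrac43\alpha s^{3/2}+\alpha^2\ln s+o(1)\quad(s\to+\infty).\label{I2norm}
\end{gather}
Indeed, both sides of \eqref{I1phi} are principal value primitives of $q$. Both equal $-\frac{\sqrt2}{3}|s|^{3/2}-(\alpha+\frac14)\ln|s|+o(1)$ as $s\to-\infty$.

Two more identities are needed. First, \eqref{sys} gives $u''=2H+4su+6u^2$, so that
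\begin{equation}\label{K}
K:=4sH+u'\qquad\text{satisfies}\qquad K'=6H+6u^2 .
\end{equation}
Second, let $(\phi,\chi)$ depend on parameters, and let $d$ be the differential in these parameters at fixed $s$. By \eqref{coupled},
\begin{equation}\label{Theta}
\Theta:=\tfrac12\big(\chi'\,d\phi+\phi'\,d\chi-\chi\,d\phi'-\phi\,d\chi'\big)\qquad\text{satisfies}\qquad \Theta'=-u\,d(s+2u)=-d(u^2).
\end{equation}

\section{The constant for $\omega=0$}\label{sec3}

In this section $\omega=0$, and we index all functions by $\gamma=2\alpha>-1$. Put $F_\gamma=-I_2$. By \eqref{aszero}, there is a number $C(\gamma)$ such that
\begin{equation}\label{Cdef}
F_\gamma(s)=\frac{s^3}{12}+\Big(\frac{\gamma^2}{2}-\frac18\Big)\ln|s|+C(\gamma)+O(|s|^{-3/2}),\qquad s\to-\infty .
\end{equation}

\subsection{The Toda recurrence}

\begin{lem}\label{rec}
For $\gamma>-1$, we have $u_{\gamma+1}>0$ on $\RR$,
\begin{equation}\label{toda}
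F_{\gamma+1}-F_\gamma=\ln\phi_\gamma,
\end{equation}
and $C(\gamma+2)-2C(\gamma+1)+C(\gamma)=-\ln(\gamma+1)$.
\end{lem}

\begin{proof}
Apply the B\"acklund transformation
$$\tilde u=w_\gamma^2-s-u_\gamma,\qquad \tilde w=-w_\gamma-\frac{\gamma+1}{\tilde u}.$$
Direct substitution shows that $(\tilde u,\tilde w)$ solves \eqref{sys} with $\gamma+1$ in place of $\gamma$. Its Hamiltonian is $H_\gamma+w_\gamma$, and $\tilde w-w_\gamma=\tilde u'/\tilde u$.

As $s\to+\infty$, we have $\tilde u\sim(\gamma+1)/(2\sqrt s)$ and $\tilde w\sim-\sqrt s$. As $s\to-\infty$, we have $\tilde u\sim-s/2$ and $s\tilde w\to\gamma+\frac32$. By Proposition~\ref{known}(b), $\tilde w=w_{\gamma+1}$ and $\tilde u=u_{\gamma+1}$. Neither $w_\gamma$ nor $\tilde w$ has a real pole, so $\tilde u$ has no real zero and is positive.

Now integrate $H_{\gamma+1}-H_\gamma=w_\gamma$ and $w_{\gamma+1}-w_\gamma=u_{\gamma+1}'/u_{\gamma+1}$, fixing the constants at $+\infty$. This gives \eqref{toda} and
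$$F_{\gamma+2}-2F_{\gamma+1}+F_\gamma=\ln\frac{\phi_{\gamma+1}}{\phi_\gamma}=\ln\frac{2u_{\gamma+1}}{\gamma+1}.$$
Letting $s\to-\infty$ yields the recurrence for $C$.
\end{proof}

\subsection{Large $\gamma$ asymptotics}

\begin{lem}\label{large}
As $\gamma\to+\infty$, we have $C(\gamma)=\widehat C(\gamma)+O(\gamma^{-2})$, where
$$\widehat C(\gamma)=-\frac{\gamma^2}{2}\ln\gamma+\frac34\gamma^2+\frac{\ln\gamma}{12}+\frac{\ln2}{24}.$$
\end{lem}

\begin{proof}
Let $\gamma>0$, so that $u>0$, and put $r=\sqrt u$. Then $r'/r=w+\gamma/(2u)$, and \eqref{sys} gives
\begin{equation}\label{erm}
H=r'^2-W(u),\qquad r''=r\,W_u(u),\qquad W(u)=u^2+su+\frac{\gamma^2}{4u}.
\end{equation}
The function $W$ is convex in $u>0$. Its minimum point $\hat u$ is given by
$$\hat u=\frac{\gamma}{2v},\qquad s=v^2-\frac\gamma v,\qquad 0<v<\infty .$$
Put $\hat r=\sqrt{\hat u}$ and $\widehat H=\hat r'^2-W(\hat u)$.

\emph{The main term.} In the variable $v$,
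$$\widehat H\,ds=\Big(-2\gamma v^2-\frac{\gamma^2}{2v}+\frac{\gamma^3}{4v^4}+\frac{\gamma}{8v(2v^3+\gamma)}\Big)dv .$$
Hence $\widehat H$ has the primitive
$$\widehat F=-\frac23\gamma v^3+\gamma^2-\frac{\gamma^2}{2}\ln v-\frac{\gamma^3}{12v^3}+\frac1{24}\ln\frac{2v^3}{2v^3+\gamma}.$$
As $s\to+\infty$, we have $v^3=s^{3/2}+\frac32\gamma+o(1)$, so $\widehat F-F_\gamma\to0$ by \eqref{I2norm}. As $s\to-\infty$, we have $v\sim\gamma/|s|$ and $s^3=-\gamma^3/v^3+3\gamma^2+o(1)$. So $\widehat F$ has the expansion \eqref{Cdef}, up to $o(1)$, with the constant $\widehat C(\gamma)$. Therefore
$$C(\gamma)-\widehat C(\gamma)=\int_\RR(\widehat H-H)\,ds=E_1+E_2,$$
where
$$E_1=\int_\RR\big(W(u)-W(\hat u)\big)ds,\qquad E_2=\int_\RR(\hat r'^2-r'^2)\,ds .$$

\emph{The error.} Put $\delta=r-\hat r$. We have
\begin{equation}\label{coercive}
W(u)-W(\hat u)=(u-\hat u)^2\Big(1+\frac{v^2}{u}\Big)\ge(\hat u+v^2)\,\delta^2 .
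\end{equation}
By \eqref{asplus} and \eqref{aszero}, $u-\hat u=O(s^{-2})$ at both ends of $\RR$. Thus $E_1$ converges, and so does $E_2$. Consider the two identities
\begin{align*}
\hat r'^2-r'^2&=\Big(\hat r'-\frac{\hat r\,r'}{r}\Big)^2+(u-\hat u)\frac{r''}{r}-\Big((u-\hat u)\frac{r'}{r}\Big)',\\
\hat r'^2-r'^2&=-\delta'^2+2\hat r''\delta-2(\hat r'\delta)' .
\end{align*}
On integration the boundary terms vanish, because $r'/r=O(|s|^{1/2})$ and $\hat r',\delta\to0$. By \eqref{erm} and convexity, $(u-\hat u)r''/r\ge W(u)-W(\hat u)$. So the first identity gives $E_1\le E_2$. The second, with \eqref{coercive} and the Cauchy--Schwarz inequality, gives
$$E_2\le2\sqrt{\mu E_1},\qquad \mu=\mu(\gamma)=\int_\RR\frac{\hat r''^2}{\hat u+v^2}\,ds .$$
It follows that $0\le E_1\le E_2\le4\mu$. The integral $\mu$ is finite, since $\hat r''=O(|s|^{-3/2})$ and $\hat u+v^2$ is bounded away from zero. Finally, the scaling $s\mapsto\gamma^{2/3}s$, $v\mapsto\gamma^{1/3}v$ shows that $\mu(\gamma)=\mu(1)\gamma^{-2}$.
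\end{proof}

\begin{pro}\label{Cval}
For all $\gamma>-1$,
\begin{equation}\label{Cformula}
C(\gamma)=\frac{\ln2}{24}+\zeta'(-1)+\frac\gamma2\ln(2\pi)-\ln G(1+\gamma).
\end{equation}
\end{pro}

\begin{proof}
Let $\Delta(\gamma)$ be the difference of the two sides. By Lemma~\ref{rec} and $G(z+1)=\Gamma(z)G(z)$, the sequence $\Delta(\gamma+k)$, $k=0,1,\dots$, is an arithmetic progression. It tends to zero, by Lemma~\ref{large} and the expansion \cite[\S5.17]{DLMF}
$$\ln G(1+\gamma)=\frac{\gamma^2}{2}\ln\gamma-\frac34\gamma^2+\frac\gamma2\ln(2\pi)-\frac{\ln\gamma}{12}+\zeta'(-1)+o(1).$$
Hence it vanishes identically.
\end{proof}

\section{The constants for $\omega>0$}\label{sec4}

In this section $\omega=e^{-2\pi i\beta}$, and $(\alpha,\beta)$ ranges over the convex set
$$\cD=\big\{(\alpha,\beta)\in\RR\times\CC:\ \alpha>-\tfrac12,\ |\re\beta|<\tfrac1{100}\big\}.$$
A function on $\cD$ is called \emph{analytic} if it extends holomorphically to a neighborhood in $\CC^2$ of each point. An estimate is called \emph{uniform} if it holds uniformly on such neighborhoods. By Cauchy's inequalities, uniform estimates may be differentiated in $\alpha$ and $\beta$.

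\subsection{Asymptotics for large positive $s$}

\begin{lem}\label{plus}
Near each point of $\cD$, and for large $s$, the solution $w$ depends analytically on $(\alpha,\beta)$. The estimates for $w$ and $u$ in \eqref{asplus} are uniform.
\end{lem}

\begin{proof}
Put $\tau=\frac43s^{3/2}$ and $w=-\sqrt s-(\alpha+\frac14)/s+s^{-1/4}h(\tau)$. The equation for $w$ becomes $h_{\tau\tau}-h=f(\tau,h)$. Here $f$ is a polynomial in $h$ and $\alpha$. For bounded complex $\alpha$ and $|h|\le1$, it satisfies $f(\tau,0)=O(\tau^{-3/2})$ and $f_h=O(\tau^{-1/2})$. Hence, for large $\tau_0$ and $|\xi|<\frac12$, the right side of
$$h(\tau)=\xi e^{\tau_0-\tau}-\frac12\int_{\tau_0}^\infty e^{-|\tau-\sigma|}f(\sigma,h(\sigma))\,d\sigma$$
is a contraction of the unit ball for the norm $\sup_{\tau\ge\tau_0}(\tau/\tau_0)^{3/2}|h(\tau)|$. The fixed point is holomorphic in $(\alpha,\xi)$, and $h,h_\tau=O(\tau^{-3/2})$ uniformly. This gives both estimates for the resulting family of solutions.

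By \eqref{asplus}, the solution at the given point of $\cD$ belongs to this family once $\tau_0$ is large. The multiplier $s_2$ is holomorphic in $(\alpha,\xi)$. For real $\alpha$, Proposition~\ref{known}(a) says that the members of the family are the solutions $w(s;\alpha,s_2)$, and that $s_2$ is injective in $\xi$. Thus $\partial_\xi s_2\ne0$, and we can solve $s_2(\alpha,\xi)=e^{-2\pi i\beta}$ holomorphically for $\xi$.
\end{proof}

\subsection{Asymptotics for large negative $s$}

Put $x=-s$, $t=\frac23x^{3/2}$ and $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,-1,1,-1)$. Primes still denote $d/ds$. Define $y=(y_1,\dots,y_4)$ by
\begin{equation}\label{ydef}
\begin{aligned}
\phi&=x^{\frac\alpha2-\frac14}(y_1+y_2),&\qquad \phi'&=-ix^{\frac\alpha2+\frac14}(y_1-y_2),\\
\chi&=x^{-\frac\alpha2-\frac14}(y_3+y_4),&\qquad \chi'&=-ix^{-\frac\alpha2+\frac14}(y_3-y_4).
\end{aligned}
\end{equation}
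Let $Z=y_1y_4+y_2y_3$ and $U=\sqrt x\,u$. By \eqref{coupled},
\begin{equation}\label{inv}
U=Z+y_1y_3+y_2y_4,\qquad y_1y_4=\frac{Z-i\alpha}{2},\qquad y_2y_3=\frac{Z+i\alpha}{2},\qquad Z=\frac{H+u^2}{2\sqrt x}.
\end{equation}

\begin{lem}\label{minus}
There are analytic functions $a_1,\dots,a_4$ on $\cD$ such that, uniformly as $x\to+\infty$,
\begin{equation}\label{yas}
y_j=x^{\frac32\epsilon_j\beta}e^{i\epsilon_jt}\big(a_j+O(x^{-1})\big),\qquad Z=i\beta+O(x^{-1}).
\end{equation}
At points of $\cD$ with $\re\beta=0$, the errors are $O(x^{-3/2})$.
\end{lem}

\begin{proof}
\emph{Averaging.} Let a dot denote $x\,d/dx$. The system \eqref{coupled} reads
\begin{align*}
\dot y_{1,2}&=\pm ix^{3/2}y_{1,2}-\tfrac\alpha2y_{1,2}+\tfrac14y_{2,1}\mp iU(y_1+y_2),\\
\dot y_{3,4}&=\pm ix^{3/2}y_{3,4}+\tfrac\alpha2y_{3,4}+\tfrac14y_{4,3}\mp iU(y_3+y_4),
\end{align*}
with $U=(y_1+y_2)(y_3+y_4)$. Give $y_j$ the weight $\epsilon_j$, and collect the monomials of weight $\epsilon_j$ in the $j$th equation. For $j=1$ their sum is $\big(ix^{3/2}-\frac\alpha2-iy_1y_4-2iy_2y_3\big)y_1$, and the other cases are similar. By \eqref{inv},
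$$\dot y_j=i\epsilon_j\big(x^{3/2}-\tfrac32Z\big)y_j+N_j(y),$$
where $N_j$ is a cubic polynomial with numerical coefficients and no monomial of weight $\epsilon_j$. Form $Q_j$ by dividing each monomial of $N_j$ of weight $k$ by $i(k-\epsilon_j)$. Put $z_j=y_j-x^{-3/2}Q_j(y)$ and $Y=1+|y|$. Then
\begin{equation}\label{normal}
\dot z_j=i\epsilon_j\big(x^{3/2}-\tfrac32Z\big)z_j+O(x^{-3/2}Y^5),
\end{equation}
with an absolute constant in the error.

Suppose that $Y\le x^{1/20}$ on some interval. Then \eqref{normal} gives $(z_1z_4+z_2z_3)^{\textstyle\cdot}=O(x^{-6/5})$, and $z_1z_4+z_2z_3$ differs from $Z$ by $O(x^{-6/5})$. So on that interval
\begin{equation}\label{Zvar}
Z(x_2)-Z(x_1)=O(x_1^{-6/5}),\qquad x_1\le x_2 .
\end{equation}

\emph{A uniform bound.} Fix a point of $\cD$. There, Proposition~\ref{known}(c) gives $Z\to i\beta$ and $U=O(x^{3/100})$. By \eqref{inv}, $y_1y_4$ and $y_2y_3$ are bounded. The numbers $y_1y_3$ and $y_2y_4$ have a bounded product and the sum $U-Z$, so each is $O(x^{3/100})$.

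The system is invariant under $(\phi,\chi)\mapsto(\lambda\phi,\chi/\lambda)$. So for any large $x_0$ we can choose a constant $\lambda\neq0$ such that, after this rescaling,
$$|y(x_0)|<x_0^{1/50},\qquad |\im Z(x_0)|<\tfrac1{100}.$$
At the chosen point, $(\phi,\chi)$ exists on all of $\RR$. By Lemma~\ref{plus} and analytic dependence on Cauchy data, it exists on $[-x_0,\infty)$ for nearby complex $(\alpha,\beta)$, is holomorphic in them, and satisfies the same two inequalities.

As long as $Y\le x^{1/20}$ for $x\ge x_0$, \eqref{Zvar} gives $|\im Z|\le\frac1{50}$. Then \eqref{normal} and Gronwall's inequality give $|z|\le2x^{3/100}$, and hence $Y\le\frac12x^{1/20}$ if $x_0$ is large. Therefore the solution exists and obeys these bounds for all $x\ge x_0$.

\emph{The limits.} By \eqref{Zvar}, $Z$ converges uniformly, with error $O(x^{-6/5})$. The limit is holomorphic and equals $i\beta$ for real $\alpha$, so it equals $i\beta$ throughout. By \eqref{normal}, the function $\eta_j=x^{-\frac32\epsilon_j\beta}e^{-i\epsilon_jt}z_j$ then satisfies $\dot\eta_j=O(x^{-1})$. It converges uniformly, and undoing the rescaling gives \eqref{yas}.

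If $\alpha$ is real and $\re\beta=0$, then \eqref{yas} shows that $Y$ is bounded. Repeating the estimates with $Y=O(1)$ gives the errors $O(x^{-3/2})$.
\end{proof}

Put $m=\alpha-\beta$, $n=\alpha+\beta$ and
\begin{equation}\label{bdef}
b_1=\frac{\Gamma(1+m)}{\Gamma(1+2\alpha)}\,8^{n}e^{-\frac{\pi i}{4}(2m+1)},\qquad
b_2=\frac{\Gamma(1+n)}{\Gamma(1+2\alpha)}\,8^{m}e^{\frac{\pi i}{4}(2n+1)} .
\end{equation}
These functions are analytic and have no zeros on $\cD$. Insert \eqref{yas} into \eqref{inv} and compare $U$ with \eqref{aspos}. The result is
\begin{equation}\label{products}
a_1a_4=-\frac{im}{2},\qquad a_2a_3=\frac{in}{2},\qquad a_1a_3=\frac{in}{2}\,\frac{b_1}{b_2},\qquad a_2a_4=-\frac{im}{2}\,\frac{b_2}{b_1}.
\end{equation}
Unless $\alpha=\beta=0$, it follows that $(a_1,a_2)$ is a nonzero multiple of $(b_1,b_2)$. For $\alpha=\beta=0$ we have $\phi=2\sqrt\pi\,\Ai$, so $a_{1,2}=e^{\mp\pi i/4}=b_{1,2}$. Thus
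\begin{equation}\label{pdef}
(a_1,a_2)=p\cdot(b_1,b_2),\qquad p\text{ analytic and without zeros on }\cD,\qquad p(0,0)=1 .
\end{equation}

Next consider $u^2=U^2/x$. By \eqref{inv} and \eqref{yas}, $U^2$ is the sum of the constant
$$\kappa:=-\beta^2+2a_1a_2a_3a_4=\frac{\alpha^2-3\beta^2}{2},$$
of multiples of $x^{3k\beta}e^{2ikt}$ with $k=\pm1,\pm2$, and of an error $O(x^{-1/2})$. Integrate the oscillating terms by parts, and use Lemma~\ref{plus} at $+\infty$. We obtain an analytic function $J$ on $\cD$ such that, uniformly as $x,L\to+\infty$,
\begin{equation}\label{Jdef}
\int_{-x}^Lu^2\,ds=J+\kappa\ln x+\alpha^2\ln L+O(x^{-1/2})+O(L^{-3/2}).
\end{equation}
For $\re\beta=0$, the first error is $O(x^{-3/2})$.

\subsection{Evaluation of $p$ and $J$}

\begin{pro}\label{Jval}
On $\cD$ we have $p=1$ and $J=J_0$, where
$$J_0=\ln\frac{G(1+m)G(1+n)}{G(1+2\alpha)}+(3\ln2-1)mn+\pi i\alpha\beta .$$
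\end{pro}

\begin{proof}
\emph{Variation of the parameters.} By \eqref{Theta},
\begin{equation}\label{var}
d\int_{-x}^Lu^2\,ds=\Theta(-x)-\Theta(L).
\end{equation}
In terms of $u$ and $w$, we have $\Theta=w\,du+2\alpha\,d\ln\phi-\frac12du'$. Lemma~\ref{plus}, with \eqref{phi} and $u'=2uw+2\alpha$, gives
$$\Theta(L)=-d\alpha-\ln L\;d(\alpha^2)+o(1).$$
In terms of $y$, we have $\Theta=2i(y_4\,dy_1-y_3\,dy_2)+(\alpha\ln x-1)\,d\alpha$. Lemma~\ref{minus} and \eqref{products} give
$$\Theta(-x)=m\,d\ln a_1+n\,d\ln a_2+\ln x\;d\kappa-d\alpha+o(1).$$
Comparing \eqref{var} with \eqref{Jdef}, we find
$$dJ=m\,d\ln a_1+n\,d\ln a_2 .$$
On the other hand, the identity $d\ln G(1+z)=z\,d\ln\Gamma(1+z)+\big(\frac12\ln(2\pi)-\frac12-z\big)dz$, see \cite[5.17.4]{DLMF}, gives
$$dJ_0=m\,d\ln b_1+n\,d\ln b_2 .$$
By \eqref{pdef}, the difference $R=J-J_0$ therefore satisfies
\begin{equation}\label{dR}
dR=2\alpha\,d\ln p .
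\end{equation}
Applying $d$ once more yields $d\alpha\wedge d\ln p=0$. So $p$ does not depend on $\beta$, and by \eqref{dR} neither does $R$.

\emph{The tritronqu\'ee solution.} Take $-\frac1{100}<\alpha<0$ and $\beta=-\alpha$, so that $u=u(s;\alpha,e^{2\pi i\alpha})$. We claim that
\begin{equation}\label{half}
\sqrt s\,u(s)\to\alpha\qquad\text{uniformly in }0\le\arg s\le\pi .
\end{equation}
For $0\le\arg s\le\frac{2\pi}3$, this is the first part of Proposition~\ref{known}(d). Let $\rho=e^{2\pi i/3}$. The function $\tilde u(s)=\rho^{-1}u(\rho s)$ also solves \eqref{P34}, and $\sqrt s\,\tilde u\to-\alpha$ in $-\pi<\arg s<\frac\pi3$. By the uniqueness in (d) and complex conjugation, $\tilde u=u(s;-\alpha,e^{2\pi i\alpha})$. Since $-\alpha>0$, the second part of (d) applies to $\tilde u$. It gives \eqref{half} for $\frac{2\pi}3\le\arg s\le\pi$.

By \eqref{K}, every residue of $u^2=\frac16K'-H$ equals $-1$. By \eqref{half}, the integral of $u^2$ over the upper semicircle from $L$ to $-L$ tends to $\pi i\alpha^2$. Here $\kappa=-\alpha^2$, so the residue theorem and \eqref{Jdef} with $x=L$ give
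$$J\in-\pi i\alpha^2+2\pi i\mathbb Z .$$
Also $n=0$, so $J_0=-\pi i\alpha^2$.

Thus the analytic function $R(\alpha)$ takes values in $2\pi i\mathbb Z$ on an interval, and is constant for $\alpha>-\frac12$. It vanishes at $\alpha=\beta=0$, where $u=0$. Hence $R=0$. By \eqref{dR}, $p$ is constant, and $p=1$ by \eqref{pdef}.
\end{proof}

\section{Proofs of the main theorems}\label{sec5}

Convergence and independence of $c$ were shown in Section~\ref{sec2}.

\subsection{Proof of Theorem~\ref{thm1}}

For $\omega=0$, formulas \eqref{Cdef}, \eqref{toda} and \eqref{Cformula} give
$$\ln\phi(-x)=(2\alpha+\tfrac12)\ln x+\tfrac12\ln(2\pi)-\ln\Gamma(1+2\alpha)+O(x^{-3/2}).$$
For $\beta\in i\RR$, we have $a_1=b_1$ and $a_2=b_2=\overline{b_1}$ by Proposition~\ref{Jval}. So \eqref{ydef} and Lemma~\ref{minus} give
$$\phi(-x)=2^{3\alpha+1}e^{\frac{\pi i\beta}{2}}\frac{|\Gamma(1+\alpha-\beta)|}{\Gamma(1+2\alpha)}\,x^{\frac\alpha2-\frac14}\Big[\cos\Big(\frac{\theta(x)}2+\arg\Gamma(1+\alpha-\beta)-\frac\pi4\Big)+O(x^{-3/2})\Big].$$
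Insert these formulas into \eqref{I1phi} with $x=2^{-1/3}s$. The first gives \eqref{I1zero}. The second gives \eqref{I1pos}, since $\theta(2^{-1/3}s)=\vartheta(s)$ and the coefficient of $\ln2$ is
$$3\alpha+1-\tfrac13\big(\tfrac\alpha2-\tfrac14\big)-\tfrac13\big(\alpha+\tfrac14\big)=\tfrac52\alpha+1 .$$
\qed

\subsection{Proof of Theorem~\ref{thm2}}

Formula \eqref{I2zero} is \eqref{Cdef} combined with \eqref{Cformula}.

Let $\beta\in i\RR$. By \eqref{K}, $(I_2+\frac16K)'=u^2$. By \eqref{asplus} and \eqref{I2norm}, the value of $I_2+\frac16K$ at $s=L$ is $\alpha^2\ln L-\frac23\alpha^2+o(1)$ as $L\to+\infty$. Hence \eqref{Jdef} gives
\begin{equation}\label{I2K}
I_2(-x)=-\tfrac16K(-x)-\kappa\ln x-J-\tfrac23\alpha^2+O(x^{-3/2}).
\end{equation}
It remains to expand $K$. Eliminating $H$ from the two relations in \eqref{K}, we get
$$\frac{d}{dx}\big(x^{-3/2}K\big)=\frac32x^{-5/2}\frac{du}{dx}-6x^{-3/2}u^2 .$$
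By Lemma~\ref{minus}, $u=O(x^{-1/2})$ and $u'=O(1)$. Since $H\sim2i\beta\sqrt x$ up to $o(1)$, we have $x^{-3/2}K\to-8i\beta$. Integrate the last equation from $x$ to $\infty$, by parts. The first term on the right contributes $O(x^{-3})$. By \eqref{Jdef}, the second contributes $-4\kappa x^{-3/2}+O(x^{-3})$. Therefore
$$K(-x)=-8i\beta x^{3/2}+4\kappa+O(x^{-3/2}).$$
Since $\frac23(\alpha^2+\kappa)=\alpha^2-\beta^2=mn$, formula \eqref{I2K} becomes
$$I_2(-x)=\tfrac43i\beta x^{3/2}-\kappa\ln x-mn-J+O(x^{-3/2}).$$
With $J=J_0$ from Proposition~\ref{Jval}, this is \eqref{I2pos}.
\qed

\end{document}
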